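\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\newcommand{\umo}{\chi_{\mathrm{pUMo}}}
\newcommand{\umc}{\chi_{\mathrm{pUMc}}}

\title{\large\bf Proper unique-maximum colorings of planar graphs with respect to neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak studied proper colorings in which the largest color in each neighborhood occurs there exactly once. For open neighborhoods, they proved that ten colors suffice for every planar graph, found planar graphs that need six, and conjectured that six are always enough. We disprove this conjecture with a planar graph that needs seven colors, and we lower the upper bound from ten to eight. For closed neighborhoods we obtain the exact answer: every planar graph has such a coloring with seven colors, and some planar graph has none with six.
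\end{abstract}

\section{Introduction}

Graphs are finite and have no loops. Parallel edges are allowed only where we speak of multigraphs. Given a coloring of a graph by positive integers, a nonempty vertex set $X$ has a \emph{unique maximum} if the largest color used on $X$ is used on only one vertex of $X$. We write $\umo(G)$ for the least $k$ such that $G$ has a proper coloring with colors $1,\ldots,k$ in which every nonempty open neighborhood $N_G(v)$ has a unique maximum. The parameter $\umc(G)$ is defined in the same way with the closed neighborhoods $N_G[v]$.

Unique-maximum colorings are the ordered counterpart of the conflict-free colorings of Even, Lotker, Ron and Smorodinsky \cite{ELRS}, in which each prescribed set must contain some color exactly once. For planar graphs, two families of sets have received particular attention: faces and neighborhoods.

Fabrici and G\"oring \cite{FG} proved that every plane graph has a proper $6$-coloring in which every face has a unique maximum, and conjectured that four colors suffice. This would have strengthened the Four Color Theorem \cite{AH,AHK}. Wendland \cite{Wendland} reduced the bound to five, and Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS} showed that five colors can be necessary.

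Conflict-free colorings of neighborhoods in planar graphs were studied by Abel et al.\ \cite{Abel}, without the requirement that the coloring be proper. Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS} began the study of the proper versions, both conflict-free and unique-maximum. They proved that eight colors suffice for a proper conflict-free coloring of the open neighborhoods of a planar graph, and Jim\'enez, Lintzmayer and Sambinelli \cite{JLS} recently improved this to seven. The main result of \cite{FLRS} is that $\umo(G)\le 10$ for every planar graph $G$. The same paper gives planar graphs with $\umo(G)\ge 6$, and proposes that this lower bound is the truth.

\begin{conjecture}[\cite{FLRS}]\label{conj}
Every planar graph $G$ satisfies $\umo(G)\le 6$.
\end{conjecture}

The largest value of $\umc$ on planar graphs was also left undetermined in \cite{FLRS}. Our first theorem refutes Conjecture~\ref{conj}, and the same example serves for closed neighborhoods.

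\begin{theorem}\label{thm-lower}
There is a planar graph $G$ with $\umo(G)\ge 7$ and $\umc(G)\ge 7$.
\end{theorem}

Our second theorem gives the upper bounds.

\begin{theorem}\label{thm-upper}
Every planar graph $G$ satisfies $\umo(G)\le 8$ and $\umc(G)\le 7$.
\end{theorem}

\begin{corollary}
The maximum of $\umc$ over all planar graphs is $7$. The maximum of $\umo$ over all planar graphs is $7$ or $8$.
\end{corollary}

We do not determine which of the two values is correct for open neighborhoods.

The proof of Theorem~\ref{thm-upper} combines two earlier ideas. The first is the iterated choice of vertices at distance three, due to Abel et al.\ \cite{Abel} and used for proper colorings in \cite{JLS}. We observe that its rounds come in an order that suits unique-maximum colorings. The second is the red--blue--black coloring of plane graphs of Fabrici and G\"oring \cite{FG} and Wendland \cite{Wendland}. We prove both in the form that we need. The only coloring results used without proof are the Four Color Theorem and Gr\"otzsch's theorem \cite{Grotzsch}, which states that every triangle-free planar graph has a proper $3$-coloring.

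Our notation is as follows. The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ together with all edges between them, and $2H$ is the union of two disjoint copies of $H$. For $D\subseteq V(G)$, the set $N_G[D]$ consists of $D$ and all neighbors of its vertices. In a multigraph, two parallel edges form a cycle of length two, and a \emph{triangle} is a set of three pairwise adjacent vertices. A \emph{chord} of a cycle $C$ is an edge outside $E(C)$ with both ends on $C$; it may be parallel to an edge of $C$. A face of a plane multigraph is \emph{inner} if it is not the outer face.

\section{The proof of Theorem \ref{thm-lower}}

Let $F$ be obtained from a triangle $u_1u_2u_3$ as follows. For each $i\in\{1,2,3\}$, add two new paths with four vertices each, and join $u_i$ to all eight of these vertices. Every block of $F$ is a triangle or a fan, so $F$ is outerplanar.

Let $G$ be obtained from $K_4$ as follows. For each vertex $v$ of $K_4$, add two new copies of $F$, and join $v$ to every vertex of both copies. Every block of $G$ is isomorphic to $K_4$ or to $K_1\vee F$, so $G$ is planar. It has $220$ vertices.

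We treat the two parameters together. Let $M(w)$ denote $N_G(w)$ for all vertices $w$, or $N_G[w]$ for all vertices $w$. Suppose that $\phi:V(G)\to\{1,\ldots,6\}$ is a proper coloring in which every set $M(w)$ has a unique maximum. We shall use the following observation twice.

\begin{claim}\label{claim-drop}
Suppose that all colors on $M(w)$ are at most $k$, and that $X$ and $Y$ are disjoint subsets of $N_G(w)$. Then on one of $X$ and $Y$ all colors are at most $k-1$.
\end{claim}
\begin{proof}
Otherwise $k$ is the largest color on $M(w)$, and it occurs at least twice.
\end{proof}

The vertices of the original $K_4$ have four different colors, so one of them, say $v$, has $\phi(v)\le 3$. By Claim~\ref{claim-drop}, one of the two copies of $F$ joined to $v$ uses only colors in $\{1,\ldots,5\}$. Call this copy $F'$.

The vertices of the original triangle of $F'$ have three different colors in $\{1,\ldots,5\}$, so one of them, say $u$, has $\phi(u)\le 3$. Since $N_G[u]\subseteq V(F')\cup\{v\}$, all colors on $M(u)$ are at most $5$. By Claim~\ref{claim-drop}, one of the two paths joined to $u$ uses only colors in $\{1,2,3,4\}$. Call this path $P$.

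Every vertex of $P$ is adjacent to both $u$ and $v$, and $\phi(u)$ and $\phi(v)$ are different elements of $\{1,2,3\}$. Let $a$ be the third element of $\{1,2,3\}$. Then the colors along $P$ alternate between $a$ and $4$. Hence one of the two internal vertices of $P$, say $w$, has color $a$, and both of its neighbors on $P$ have color $4$. The only other neighbors of $w$ are $u$ and $v$. Thus the largest color on $M(w)$ is $4$, and it occurs twice. This contradiction proves Theorem~\ref{thm-lower}.

\section{The proof of Theorem \ref{thm-upper}}

The three largest colors will be placed on an independent set $S$, in such a way that they give a unique maximum to the neighborhood of every vertex outside $S$. The set $S$ comes from the construction of \cite{Abel}; see also \cite[Section 2]{JLS}.

\begin{lemma}\label{lem-rounds}
Every planar graph $G$ has pairwise disjoint vertex sets $S_1,S_2,S_3$ with the following properties. Their union $S$ is independent, and for every $v\in V(G)\setminus S$ there is an index $i$ such that $v$ has exactly one neighbor in $S_i$ and no neighbor in $S_j$ for any $j<i$.
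\end{lemma}
\begin{proof}
For a connected graph $K$, construct a set $D$ by starting with one vertex and, as long as possible, adding a vertex at distance exactly three from the current set. The vertices of $D$ are pairwise at distance at least three, and $N_K[D]$ induces a connected subgraph at every stage. When the process ends, every vertex outside $N_K[D]$ has a neighbor in $N_K[D]$. Contracting $N_K[D]$ therefore shows that if $J$ is a minor of $K-N_K[D]$, then $K_1\vee J$ is a minor of $K$.

Set $G_1=G$. For $i=1,2$, perform this construction in each component of $G_i$, let $S_i$ be the union of the resulting sets, and let $G_{i+1}=G_i-N_{G_i}[S_i]$. If a connected graph $J$ is a minor of $G_3$, then $K_2\vee J$ is a minor of $G$. Now $K_2\vee K_3=K_5$, and $K_2\vee K_{1,3}$ contains $K_{3,3}$. Hence $G_3$ has no cycle and no vertex of degree at least three, so its components are paths.

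From each component $p_1\cdots p_m$ of $G_3$, put into $S_3$ the vertices $p_j$ with $j\equiv 1\pmod 3$ if $m\equiv 1\pmod 3$, and those with $j\equiv 2\pmod 3$ otherwise. Every closed neighborhood in $G_3$ then contains exactly one vertex of $S_3$.

Each $S_i$ is independent, and no vertex of $G_i$ has a neighbor in $S_j$ for $j<i$. Thus $S$ is independent. For $v\notin S$, the largest $i$ with $v\in V(G_i)$ is the required index.
\end{proof}

It remains to deal with the open neighborhoods of the vertices of $S$. We shall turn them into faces, which may create parallel edges. We therefore need Wendland's theorem for multigraphs. The next statement is a version of the main lemma of \cite{Wendland}, which builds on \cite{FG}. Its proof follows the same approach, an induction with a precolored outer edge in the manner of Thomassen \cite{Thomassen}.

\begin{theorem}\label{thm-extend}
Let $H$ be a plane multigraph in which every inner face is bounded by a cycle, and let $e=xy$ be an edge on the outer face. Let $\eta$ color each of $x$ and $y$ black or blue, not both blue. Then $\eta$ extends to a coloring $\phi:V(H)\to\{\text{black},\text{blue},\text{red}\}$ with the following properties.
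\begin{enumerate}[label={\rm(C\arabic*)},leftmargin=1.3cm]
\item\label{C1} No vertex on the outer face is red.
\item\label{C2} No edge has two red ends or two blue ends.
\item\label{C3} Every inner face with at least three vertices has either exactly one red vertex, or no red vertex and exactly one blue vertex.
\item\label{C4} No triangle is entirely black.
\end{enumerate}
We call such a coloring {\rm good} for $(H,e,\eta)$.
\end{theorem}

\begin{proof}
Choose a counterexample $(H,e,\eta)$ that minimizes $|V(H)|+|E(H)|$. By symmetry, let $y$ be black.

\begin{claim}\label{claim-block}
$H$ is a block, and its outer face is bounded by a cycle.
\end{claim}
\begin{proof}
Let $g$ be an inner face of a block $B$ of $H$, and take an edge of $B$ on the boundary of $g$. The face of $H$ that lies in $g$ and is incident with this edge is inner, so it is bounded by a cycle through this edge. That cycle belongs to $B$, and so the face is $g$ itself. It follows that the inner faces of $H$ are precisely the inner faces of its blocks. In particular, a vertex that belongs to two blocks, or lies on the outer face of $H$, lies on the outer face of every block containing it.

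Suppose that $H$ has more than one block. Order the blocks so that the first contains $e$ and each later block shares at most one vertex with the union of the earlier ones. By minimality, the first block has a good coloring extending $\eta$. We color the others in order, making isolated vertices black. In a block with an edge, choose an edge on its outer face, incident with the already colored vertex if there is one. That vertex is not red, by \ref{C1}. Precolor the uncolored ends of this edge black, and extend by minimality. Every edge, inner face and triangle of $H$ belongs to a block, so the resulting coloring is good, a contradiction.

Thus $H$ is a block. It is not the single edge $e$, as otherwise $\eta$ itself would be good. Hence its outer face is bounded by a cycle.
\end{proof}

Let $C$ be the cycle bounding the outer face. It may have length two.

\begin{claim}\label{claim-chord}
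$C$ has no chord.
\end{claim}
\begin{proof}
A chord $g=uv$ divides the closed disc bounded by $C$ into two closed discs. Let $H'$ and $H''$ be the submultigraphs drawn in them, where $e\in E(H')$. Both contain $g$, and both have fewer edges than $H$. Take a good coloring $\phi'$ for $(H',e,\eta)$. By \ref{C1} and \ref{C2}, neither $u$ nor $v$ is red, and they are not both blue. So there is a good coloring $\phi''$ of $H''$ that agrees with $\phi'$ on $u$ and $v$. Every edge, inner face and triangle of $H$ belongs to $H'$ or to $H''$, and every vertex of $C$ is on the outer face of one of them. Hence $\phi'\cup\phi''$ is good for $(H,e,\eta)$, a contradiction.
\end{proof}

\begin{claim}\label{claim-cycle}
$H\ne C$.
\end{claim}
\begin{proof}
Suppose that $H=C$. If $x$ is blue or $C$ has length two, color all uncolored vertices black. Otherwise color one uncolored vertex blue and the rest black. In both cases the coloring is good.
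\end{proof}

\begin{claim}\label{claim-triangle}
We may assume that $x$ is blue if $C$ has length three.
\end{claim}
\begin{proof}
Suppose that $V(C)=\{x,y,w\}$ and that $x$ and $y$ are both black. Let $\eta'$ color $w$ blue and $y$ black. In a good coloring for $(H,wy,\eta')$, the vertex $x$ would be black by \ref{C1} and \ref{C2}, so that coloring would also be good for $(H,e,\eta)$. Thus $(H,wy,\eta')$ is a counterexample as well, and we use it instead.
\end{proof}

Let $e'=yz$ be the edge of $C$ at $y$ other than $e$. If $C$ has length two, then $z=x$. Let $f$ be the inner face incident with $e'$. We choose a cycle $T$ through $e'$, bounding a closed disc $\Delta$, and a vertex $t\in V(T)\setminus V(C)$. We also define a submultigraph $H_2$.
\begin{itemize}
\item \emph{Case 1: $y$ and $z$ have a common neighbor outside $V(C)$.} Among the cycles of length three through $e'$ whose third vertex is outside $V(C)$, choose $T$ with $\Delta$ maximal under inclusion. Let $t$ be its third vertex. Let $H_2$ be obtained from the part of $H$ drawn in $\Delta$ by deleting $t$.
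\item \emph{Case 2: they have no such common neighbor.} Let $T$ be the boundary of $f$. By Claims~\ref{claim-chord} and~\ref{claim-cycle}, $T$ has a vertex outside $V(C)$; let $t$ be one. Let $H_2$ consist of $e'$ and its two ends.
\end{itemize}
In both cases $f\subseteq\Delta$. Let $H_1$ be obtained from $H$ by deleting the vertex $t$, the edge $e'$, and everything in the interior of $\Delta$. Then $e$ is on the outer face of $H_1$, and $e'$ is on the outer face of $H_2$. Moreover,
\[
H_1\cup H_2=H-t\qquad\text{and}\qquad V(H_1)\cap V(H_2)=\{y,z\}.
\]

\begin{claim}\label{claim-split}
The following statements hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item The inner faces of $H_1$ and $H_2$ together are exactly the inner faces of $H$ that are not incident with $t$.
\item Every vertex of $C$ is on the outer face of $H_1$. Every vertex other than $t$ on a face incident with $t$ is on the outer face of $H_1$ or of $H_2$.
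\item Every triangle of $H$ contains $t$, or equals $V(C)$, or is a triangle of $H_1$ or of $H_2$.
\end{enumerate}
\end{claim}
\begin{proof}
The deletions that produce $H_1$ merge the outer face of $H$, the interior of $\Delta$ and all faces incident with $t$ into a single face, which is the outer face of $H_1$. They affect no other face. In Case~1, the outer face of $H_2$ is formed in the same way from the exterior of $\Delta$ and the faces incident with $t$, and the remaining faces in $\Delta$ are unaffected. In Case~2, the only face in $\Delta$ is $f$, which is incident with $t$. This proves (a) and (b).

For (c), consider a triangle that avoids $t$. Suppose first that it contains at most one of $y$ and $z$. Then it has two adjacent vertices outside $\{y,z\}$. These lie in the same $H_i$, and so does the whole triangle.

Suppose now that the triangle is $\{y,z,t'\}$. If $t'\in V(C)$, then it equals $V(C)$ by Claim~\ref{claim-chord}. Otherwise we are in Case~1. If $t'\notin\Delta$, then a path $yt'z$ runs outside $\Delta$. As $e'$ is on the outer face of $H$, this path and $e'$ bound a disc that properly contains $\Delta$, contrary to the choice of $T$. So $t'$ is in the interior of $\Delta$, and the triangle belongs to $H_2$.
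\end{proof}

By Claim~\ref{claim-split}(a), the inner faces of $H_1$ and $H_2$ are bounded by cycles. By minimality, there is a good coloring $\phi_1$ for $(H_1,e,\eta)$. Under $\phi_1$, the vertex $y$ is black, and $z$ is not red by Claim~\ref{claim-split}(b). Hence there is also a good coloring $\phi_2$ for $(H_2,e',\phi_1|_{\{y,z\}})$. Let $\phi$ be obtained from $\phi_1\cup\phi_2$ by coloring $t$ red.

By Claim~\ref{claim-split}(b), no vertex of $C$ is red, and $t$ is the only red vertex on each face incident with it. This gives \ref{C1}. It also gives \ref{C2} for the edges at $t$, and \ref{C3} for the faces at $t$. All other edges and inner faces belong to $H_1$ or $H_2$, so \ref{C2} and \ref{C3} hold throughout. Finally, \ref{C4} follows from Claims~\ref{claim-triangle} and~\ref{claim-split}(c). Thus $\phi$ is good for $(H,e,\eta)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-five}
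Let $S$ be an independent set in a planar graph $G$. Then $G-S$ has a proper coloring with colors $1,\ldots,5$ in which $N_G(s)$ has a unique maximum for every $s\in S$ with $N_G(s)\neq\emptyset$.
\end{lemma}
\begin{proof}
We may assume that $G-S$ has at least three vertices, since otherwise we can give its vertices different colors. Fix a plane drawing of $G$. For each $s\in S$ of degree $d\ge 2$, let $v_1,\ldots,v_d$ be its neighbors in cyclic order. For each $i$, add a new edge $v_iv_{i+1}$ running close to the path $v_isv_{i+1}$, with indices taken modulo $d$. Then delete $S$. Since $S$ is independent, we obtain a plane multigraph $H$ that contains $G-S$, and each such $s$ gives a face of $H$ bounded by a cycle with vertex set $N_G(s)$.

We next make $H$ $2$-connected by adding edges. While $H$ is disconnected, join two components across a common face. While $H$ has a cut vertex, take two edges that are consecutive around it and lie in different blocks, and join their other ends. None of these edges is drawn in a face bounded by a cycle, so the faces obtained from $S$ are preserved. At the end, every face of $H$ is bounded by a cycle.

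Choose a vertex $r$ on the outer face of $H$. The inner faces of $H-r$ are the faces of $H$ not incident with $r$. Apply Theorem~\ref{thm-extend} to $H-r$, with any edge of its outer face precolored black at both ends, and then color $r$ red. By \ref{C1}, $r$ is the only red vertex on each face incident with it. Hence \ref{C2} and \ref{C4} hold in $H$, and the conclusion of \ref{C3} holds for every face of $H$ with at least three vertices, including the outer face.

Give the red vertices color $5$ and the blue vertices color $4$. By \ref{C4} and Gr\"otzsch's theorem, the black vertices can be properly colored with $1$, $2$ and $3$. By \ref{C2}, the result is a proper coloring of $H$, and hence of $G-S$.

Let $s\in S$. If $s$ has at least three neighbors, then $N_G(s)$ has a unique maximum by \ref{C3}. If $s$ has two neighbors, then they are adjacent in $H$ and have different colors. If $s$ has one neighbor, there is nothing to check.
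\end{proof}

We can now prove Theorem~\ref{thm-upper}. Let $G$ be a planar graph, and let $S_1,S_2,S_3$ and $S$ be given by Lemma~\ref{lem-rounds}.

For open neighborhoods, color $G-S$ with $1,\ldots,5$ as in Lemma~\ref{lem-five}, and give $S_1,S_2,S_3$ the colors $8,7,6$, respectively. The coloring is proper because $S$ is independent. Every nonempty neighborhood of a vertex of $S$ has a unique maximum by Lemma~\ref{lem-five}. If $v\notin S$ and $i$ is its index from Lemma~\ref{lem-rounds}, then the only neighbor of $v$ in $S_i$ has a larger color than every other vertex of $N_G[v]$. Hence $\umo(G)\le 8$.

For closed neighborhoods, color $G-S$ properly with $1,\ldots,4$ by the Four Color Theorem, and give $S_1,S_2,S_3$ the colors $7,6,5$, respectively. This coloring is again proper. Each $s\in S$ has a larger color than all of its neighbors, and the vertices outside $S$ are handled as in the previous paragraph. Hence $\umc(G)\le 7$, and Theorem~\ref{thm-upper} follows.

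\end{document}
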